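\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sect}[1]{\par\bigskip{\bf #1}\,\,\,}
\newcommand{\st}[1]{\par\medskip{\bf #1}\,\,\,}

\begin{document}
\begin{Large}
\centerline{\bf Badly approximable affine forms:}
\centerline{\bf absolute games, manifolds and weights}
\end{Large}

\vskip+0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\begin{small}
For an arbitrary system of linear forms and an arbitrary rate of approximation we give a necessary and sufficient condition for the badly approximable shifts to form a $k$-dimensionally absolute winning set. We prove that these shifts, whenever they exist, have full dimension in every smooth nondegenerate manifold, also with weights. On the other hand, for almost every system they are not winning on any proper submanifold, and they are not winning for unequal weights.
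\end{small}
\vskip+0.7cm

\sect{1. Introduction.}
Khintchine showed that every system of real linear forms has a badly approximable shift (see \cite{Cas}, Chapter 5). To describe the later results we fix some notation. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to the nearest integer point. For a real $n\times m$ matrix $\Theta$ and $Q\ge1$ put
$$
X_Q=\{\Theta x-p:\ x\in\Z^m,\ p\in\Z^n,\ |x|\le Q\}\subset\R^n .
$$
A {\it weight} is a vector $w=(w_1,\dots,w_n)$ of positive numbers with sum $n$. Put
$$
|z|_w=\max_j|z_j|^{1/w_j},\qquad d_w(\eta,Q)=\min_{z\in X_Q}|\eta-z|_w .
$$
For a non-increasing function $\varphi:[1,\infty)\to(0,\infty)$ consider the set
$$
\B_w(\Theta,\varphi)=\{\eta\in\R^n:\ \exists\, C\ge1\ \ \forall\, Q\ge1\quad d_w(\eta,Q)\ge\varphi(CQ)/C\}.
$$
We omit $w$ when $w=(1,\dots,1)$, and we omit $\varphi$ when $\varphi(Q)=Q^{-m/n}$. Thus $\B(\Theta)$ consists of all $\eta\notin\Z^n$ with $\inf_{x\ne0}|x|^m\|\Theta x-\eta\|^n>0$. Jarn\'{\i}k proved that the set in the next theorem is non-empty.

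\st{Theorem A.}(N. Moshchevitin \cite{Mos}) {\it Let $\psi$ be continuous and strictly decreasing to zero. Suppose that for every large $t$ there is $y\in\Z^n$ with $0<\max_j|y_j|\le t$ and $\max_i\|(\Theta^\top y)_i\|\le\psi(t)$. Let $\varphi(Q)=1/\psi^{-1}(1/Q)$ for large $Q$. Then $\B(\Theta,\varphi)$ is $\alpha$-winning for all $\alpha<1/2$. In particular this is so for $\B(\Theta)$, whatever $\Theta$ is.}\footnote{In \cite{Mos} the statement is printed without a constant inside $\varphi$. This makes no difference if $\varphi(2Q)\gg\varphi(Q)$, but in general the constant is needed. For $m=n=1$ and convergent denominators $q_\nu$ one may have $\varphi(q_{\nu+1})=1/(q_\nu+1)$, while $X_{q_{\nu+1}}$ is $2/q_{\nu+1}$-dense.}

\medskip
For $\B(\Theta)$ the case $m=n=1$ is due to Tseng \cite{Ts}, and versions on fractals are in \cite{ET}, \cite{BFK}.

Stronger games were introduced in \cite{McM} and \cite{BFKRW}. Fix $0\le k\le n-1$ and $0<\beta<1/3$. Black starts with a closed ball $B_1$. Given Black's ball $B_i$ of radius $\rho_i$, White removes the closed $\beta\rho_i$-neighbourhood of a $k$-dimensional affine subspace. Black then chooses a ball $B_{i+1}$ of radius $\rho_{i+1}\ge\beta\rho_i$ in what remains of $B_i$. A set $S$ is {\it $k$-dimensionally absolute winning} if for every $\beta$ White can force $\bigcap B_i$ to meet $S$. For $k=0$ one says {\it absolute winning}, and for $k=n-1$ {\it hyperplane absolute winning} (HAW). The property gets stronger as $k$ decreases, and HAW sets are $\alpha$-winning for all $\alpha<1/2$. It suffices for White to win the plays in which $\rho_i\to0$, because then $S$ is dense. We consider only such plays.

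\st{Theorem B.}(R. Broderick, L. Fishman, D. Simmons \cite{BFS}) {\it The set $\B(\Theta)$ is always HAW.}

\medskip
Moshchevitin and Neckrasov \cite{MN} extended this to more general functions $\varphi$. Under a Diophantine condition on $\Theta$ more is known.

\st{Theorem C.}(V. Beresnevich, D. Simmons, S. Velani \cite{BSV}, following \cite{BMS}) {\it If $\Theta$ is badly approximable, then $\B(\Theta)$ is absolute winning, and so has full Hausdorff dimension in every $C^1$ submanifold.}

\st{Theorem D.}(S. Harrap, N. Moshchevitin \cite{HM}) {\it If $\Theta$ is badly approximable with the weight $w$, then $\B_w(\Theta)$ is $1/2$-winning.}

\medskip
The hypotheses of Theorems C and D hold only for a null set of matrices. Dyakova \cite{Dy} constructed a $2\times1$ matrix for which $\B(\Theta)$ misses a segment, and so is not absolute winning. She recorded as open, even for $n=2$, $m=1$, the question whether $\B_w(\Theta)$ is winning without the hypothesis of Theorem D. We also mention that $\B(\Theta)$ has full measure on nondegenerate analytic manifolds if $\Theta$ is very singular \cite{BSV}, and that the full dimension of $\B_w(\theta)$ in $\R^n$ was proved for all vectors $\theta$ in \cite{BM}.

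Our first theorem decides who wins, for all $\Theta$, $\varphi$ and $k$. Call $r>0$ {\it $k$-flat for $X_Q$} if there is a $k$-dimensional linear subspace $L$ such that
$$
z\in X_Q,\ |z|\le r\quad\Longrightarrow\quad \dist(z,L)\le r/4 .
$$
Let $R_k(Q)$ be the supremum of all such $r$. This is a non-increasing function, defined by homogeneous approximations only. Since $X_Q$ is discrete and contains $\Z^n$, we have $0<R_k(Q)\le2\sqrt n$.

\st{Theorem 1.}{\it The set $\B(\Theta,\varphi)$ is $k$-dimensionally absolute winning if and only if there is $C\ge1$ such that
\begin{equation}\label{crit}
\varphi(CQ)\le C R_k(Q)\quad\text{for all } Q\ge1 .
\end{equation}
For $k=n-1$ this condition holds as soon as $\B(\Theta,\varphi)$ is non-empty.}

\medskip
Theorem 1 contains Theorems A, B and C. Indeed, for $y\in\Z^n\setminus\{0\}$
\begin{equation}\label{dual}
Q\|\Theta^\top y\|\le1/8\quad\Longrightarrow\quad R_{n-1}(Q)\ge 1/(2|y|),
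\end{equation}
because $\|y\cdot z\|\le1/8$ on $X_Q$ and we may take $L=y^\perp$. This gives Theorems A and B. If $\Theta$ is badly approximable, then all non-zero points of $X_Q$ have length $\gg Q^{-m/n}$, so $R_0(Q)\gg Q^{-m/n}$. For vectors we also get a converse.

\st{Corollary 1.}{\it Let $m=1$, $n\ge2$ and $\theta\in\R^n$. Then $\B(\theta)$ is absolute winning if and only if $\theta$ is badly approximable or $\theta\in\mathbb{Q}^n$.}

\medskip
Next we remove the Diophantine condition from the statement about dimension. Put $\Delta_w(Q)=\max_\eta d_w(\eta,Q)$. If $\B_w(\Theta,\varphi)$ is non-empty, then for some $C\ge1$
\begin{equation}\label{nec}
\varphi(CQ)\le C\Delta_w(Q)\quad\text{for all } Q\ge1 .
\end{equation}
For $\varphi(Q)=Q^{-m/n}$ condition (\ref{nec}) always holds, since $O(Q^m)$ boxes of volume $2^n\Delta_w(Q)^n$ cover the torus. A $C^\infty$ submanifold of $\R^n$ will be called {\it nondegenerate} if at some point the partial derivatives of all positive orders of a local parametrization span $\R^n$.

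\st{Theorem 2.}{\it Fix a weight $w$. Let $(\Theta_i,\varphi_i)$, $i=1,2,\dots$, be pairs satisfying (\ref{nec}), where each $\Theta_i$ has $n$ rows, and put $S=\bigcap_i\B_w(\Theta_i,\varphi_i)$. Then
$$
\dim_H(S\cap\mathcal M)=\dim\mathcal M
$$
for every nondegenerate manifold $\mathcal M$. More generally, $\dim_H(S\cap\supp\mu)\ge s$ for every compactly supported probability measure $\mu$ such that
\begin{equation}\label{mu}
\mu(B(\eta,r))\ll r^s,\qquad|\widehat\mu(\xi)|\ll|\xi|^{-\sigma}\qquad(s,\sigma>0).
\end{equation}}

The weight here is the same for all $i$; we do not treat intersections over different weights. It is natural to expect a winning property behind Theorem 2. Typically the opposite is true: the {\it complement} is winning.

\st{Theorem 3.}{\it Let $n\ge2$ and $m\ge1$.

{\rm(a)} Let $w\ne(1,\dots,1)$. Then $\R^n\setminus\B_w(\Theta)$ is HAW for almost every $\Theta$.

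{\rm(b)} Almost every $\Theta$ has the following property. For every $C^1$ immersion $f:\R^l\to\R^n$, $1\le l<n$, the set $\R^l\setminus f^{-1}(\B(\Theta))$ is absolute winning.}

\st{Corollary 2.}{\it For $\Theta$ as in {\rm(a)}, the set $\B_w(\Theta)$ is not $\alpha$-winning for any $\alpha$. For $\Theta$ and $f$ as in {\rm(b)}, the set $f^{-1}(\B(\Theta))$ is not $\alpha$-winning for any $\alpha$, and $\B(\Theta)$ is not $(n-2)$-dimensionally absolute winning.}

\medskip
So the question in \cite{Dy} has a negative answer: equal weights are the only ones for which $\B_w(\Theta)$ is winning for all $\Theta$.

Theorem 1 and Corollary 1 are proved in Sections 2 and 3, Theorem 2 in Section 4, and Theorem 3 and Corollary 2 in Sections 5 and 6. Throughout, $d=m+n$ and $e(t)=e^{2\pi it}$.

\sect{2. Proof of Theorem 1.}
We shall use the relations $X_Q=-X_Q$ and $X_Q+X_{Q'}\subset X_{Q+Q'}$. They allow us to improve the constant $1/4$ in the definition of flatness.

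\st{Lemma 1.}{\it For $0<\delta<1$ there is $C=C(n,\delta)\ge1$ with the following property. If $r$ is $k$-flat for $X_{CQ}$ and $\delta r/(4n)\le\rho\le r/(4n)$, then $X_Q\cap B(0,\rho)$ lies within distance $\delta\rho$ of a $k$-dimensional linear subspace.}

\medskip
Proof. Otherwise we can choose $z_0,\dots,z_k\in X_Q\cap B(0,\rho)$, each at distance more than $\delta\rho$ from the span of the previous ones. Let $L$ be the subspace in the definition of flatness of $r$. The span of the $z_i$ contains a vector $v=\sum a_iz_i$ of length $r/2$ orthogonal to $L$. By Cramer's rule
$$
|a_i|\le\frac{(r/2)\rho^k}{(\delta\rho)^{k+1}}\le2n\delta^{-n-1}.
$$
Rounding the $a_i$ to the nearest integers we get $z\in X_{CQ}$, where $C=n(2n\delta^{-n-1}+1)$, with $|z-v|\le n\rho/2\le r/8$. Then $|z|\le r$ and $\dist(z,L)\ge3r/8$, a contradiction. \qed

\medskip
{\it Sufficiency of (\ref{crit}).} Under (\ref{crit}) we have $\B(\Theta,R_k)\subset\B(\Theta,\varphi)$, so we may take $\varphi=R_k$. Let $2B_i$ be the ball concentric with $B_i$ of twice the radius. Call a positive integer $Q$ {\it removable at move $i$} if $X_Q\cap2B_i$ lies within $\beta\rho_i/2$ of a $k$-dimensional affine subspace. The sets $X_Q$ increase, so one subspace serves all removable $Q$ (by compactness, if there are infinitely many). White plays this subspace, or any subspace if no $Q$ is removable. The outcome $\eta$ then satisfies
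$$
\dist(\eta,X_Q)\ge\beta\rho_i/2\quad\text{whenever $Q$ is removable at move $i$.}
$$

Put $\delta=\min(\beta/8,\rho_1)$ and take $C$ from Lemma 1. Given a positive integer $Q$, choose $r\ge R_k(2CQ)/2$ which is $k$-flat for $X_{2CQ}$. Let $i$ be the first index with $\rho_i\le r/(16n)$. Then $\rho_i\ge\delta r/(16n)$: for $i>1$ this follows from the rules, and for $i=1$ from $r\le2\sqrt n$. Differences of points of $X_Q\cap2B_i$ lie in $X_{2Q}\cap B(0,4\rho_i)$. By Lemma 1 they lie within $4\delta\rho_i\le\beta\rho_i/2$ of a $k$-dimensional linear subspace. So $Q$ is removable at move $i$, and $\dist(\eta,X_Q)\gg R_k(2CQ)$ uniformly in $Q$. Hence $\eta\in\B(\Theta,R_k)$.

\medskip
For the converse Black will add up many points $\Theta x-p$, one for each scale. The next lemma keeps the sum of the corresponding vectors $x$ small. It rests on the familiar count of distinct subset sums.

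\st{Lemma 2.}{\it Let $x_1,x_2,\ldots\in\Z^m$. Let $x_j'$ be a shortest vector among the finite sums $x_j+\sum_{l>j}a_lx_l$ with $a_l\in\{0,\pm1\}$. Then for every $Q>0$
$$
\sum_{j:\,|x_j|\le Q}|x_j'|\ll_m Q .
$$}

Proof. Let $\nu\ge1$ be an integer, and take any $N$ indices $j$ with $|x_j|\le Q$ and $|x'_j|>2^{-\nu}Q$. Consider the $2^N$ subset sums of these $x_j$. They lie in $B(0,NQ)$. Looking at the least index at which two subsets differ, we see that the sums are more than $2^{-\nu}Q$ apart. Comparing volumes we get $2^N\le(2^{\nu+1}N+1)^m$, so $N\ll_m\nu$. As $|x_j'|\le|x_j|$, the sum in question is $\ll_m\sum_\nu\nu2^{1-\nu}Q$. \qed

\medskip
{\it Necessity of (\ref{crit}).} Suppose that $\B(\Theta,\varphi)$ is $k$-dimensionally absolute winning. If $R_k$ is bounded away from zero, then (\ref{crit}) is clear. So let $R_k(Q)\to0$.

By compactness there is $\lambda=\lambda(n)\in(0,1)$ with the following property. If $z_0,\dots,z_k$ lie in the unit ball and each is at distance at least $1/4$ from the span of the previous ones, then every $k$-dimensional affine subspace is at distance at least $\lambda$ from one of the points $0,z_0,\dots,z_k$. Put $\beta=\lambda/10$ and $r_j=\beta^j$, $j\ge1$.

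Let $Q_j$ be the least positive integer with $R_k(Q_j)<r_j$. As $r_j$ is not $k$-flat for $X_{Q_j}$, there are points
$$
z_{j,i}=\Theta x_{j,i}-p_{j,i},\qquad|x_{j,i}|\le Q_j,\quad|z_{j,i}|\le r_j\qquad(0\le i\le k),
$$
each at distance more than $r_j/4$ from the span of the previous ones. For each $i$ apply Lemma 2 to the sequence $(x_{j,i})_j$. The same linear combinations of the points $z_{j,i}$ give points $z'_{j,i}=\Theta x'_{j,i}-p'_{j,i}$ with
$$
|z'_{j,i}-z_{j,i}|\le\sum_{l>j}r_l\le2r_{j+1}.
$$

Black plays the balls $B(c_j,2r_j)$, starting from $c_1=0$. After White's $j$-th move one of the points $c_j,\,c_j+z'_{j,0},\dots,c_j+z'_{j,k}$ is at distance at least $\lambda r_j-2r_{j+1}=8r_{j+1}$ from White's subspace. Black takes it as $c_{j+1}$. The new ball misses the $2r_{j+1}$-neighbourhood of the subspace. It lies in the old ball because $r_j+4r_{j+1}\le2r_j$. So the move is legal. Against a winning strategy of White this play produces $\eta\in\B(\Theta,\varphi)$.

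Given a positive integer $Q$, let $J\ge0$ be the number of indices $j$ with $r_j>R_k(Q)$. Then $Q_j\le Q$ for $j\le J$. By Lemma 2 we have $c_{J+1}\in X_{C'Q}$ with $C'=C'(m,n)\ge1$. Therefore
$$
\dist(\eta,X_{C'Q})\le2r_{J+1}\le2R_k(Q).
$$
As $\eta\in\B(\Theta,\varphi)$, this gives (\ref{crit}) for integers $Q$, and by monotonicity for all $Q\ge1$.

\medskip
For the last assertion we need the classical transference principle.

\st{Lemma 3.}{\it For every weight $w$ and every $Q>d$ there is $y\in\Z^n\setminus\{0\}$ such that $\|\Theta^\top y\|\le d/Q$ and $|y_j|\le d\,\Delta_w(Q)^{-w_j}$ for all $j$.}

\medskip
Proof. For a lattice in $\R^d$, the covering radius times the length of a shortest non-zero dual vector is at most $d$ (see \cite{Ban}). Put $\Delta=\Delta_w(Q)$. The lattice of points $\bigl((\Delta^{-w_j}z_j)_j,\,x/Q\bigr)$, $z=\Theta x-p$, has covering radius at least $1$. Its dual consists of the points $\bigl((\Delta^{w_j}y_j)_j,\,Q(q-\Theta^\top y)\bigr)$ with $y\in\Z^n$, $q\in\Z^m$. Take a non-zero one of length at most $d$. Then $y\ne0$, since $Q>d$. \qed

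\medskip
For $w=(1,\dots,1)$, Lemma 3 and (\ref{dual}) give $R_{n-1}(Q)\gg\Delta_w(8dQ)$. If $\B(\Theta,\varphi)\ne\varnothing$, then (\ref{nec}) holds, and (\ref{crit}) follows for $k=n-1$. This completes the proof of Theorem 1.

\sect{3. Proof of Corollary 1.}
If $\theta$ is badly approximable or rational, then $R_0(Q)\gg Q^{-1/n}$. Conversely, assume this inequality and let $\theta\notin\mathbb Q^n$. Let $\Lambda$ be the lattice of points $(x\theta-p,x)\in\R^n\times\R$. Note that $r$ is $0$-flat exactly when $X_Q$ has no point with $r/4<|z|\le r$. We claim:

\smallskip
$(*)$ {\it if the cylinder $|z|\le\zeta$, $|x|\le Q$ contains two linearly independent points of $\Lambda$, then $R_0(Q)\le4\zeta$.}

\smallskip
Indeed, let $r>4\zeta$. Some real combination of the two points equals $(v,0)$ with $|v|=r/2$. Rounding the coefficients gives a point of $X_Q$ within $\zeta<r/4$ of $v$, so $r$ is not $0$-flat.

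Let $(z_\nu,q_\nu)\in\Lambda$ be the best approximations to $\theta$ and $\zeta_\nu=|z_\nu|$. They are primitive, consecutive ones are linearly independent, and $\zeta_\nu^nq_{\nu+1}\ll1$ by Minkowski's theorem. By $(*)$ we have $R_0(q_{\nu+1})\le4\zeta_\nu$. Hence
$$
\zeta_\nu^nq_{\nu+1}\asymp1 .
$$
So $\theta$ is badly approximable provided that $q_{\nu+1}/q_\nu$ is bounded. Suppose that it is unbounded.

Fix $A>1$ and put $Q=q_{\nu+1}/A$. The cylinder $|z|\le D\zeta_\nu$, $|x|\le Q$ has volume $\gg D^n/A$. By van der Corput's convex body theorem it contains $\gg D^n/A$ points of $\Lambda$. At most $2D+1$ of them are multiples of $(z_\nu,q_\nu)$. As $n\ge2$, for some $D=D(A)>1$ and every $\nu$ it contains a point which is not such a multiple. Now choose $\nu$ with $Q\ge4Dq_\nu$. By $(*)$ we get $R_0(Q)\le4D\zeta_\nu$. For $\zeta_\nu\le r\le4D\zeta_\nu$ the point $\lfloor r/\zeta_\nu\rfloor z_\nu\in X_Q$ shows that $r$ is not $0$-flat either. Thus
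$$
R_0(Q)\le\zeta_\nu\ll(AQ)^{-1/n},
$$
with a constant independent of $A$. For large $A$ this is a contradiction. \qed

\sect{4. Proof of Theorem 2.}
As in \cite{Cas} and \cite{Mos}, we look for points $\eta$ for which $\|u_r\cdot\eta\|$ stays away from zero along a lacunary sequence $u_r$. The ratio of the sequence may be taken as large as we like, and this lets us use Fourier decay in place of a game. Yu \cite{Yu} used Fourier decay in a similar way to find points with missing digits in a large base on manifolds. The induction below is in the spirit of Peres and Schlag \cite{PS}.

\st{Lemma 4.}{\it Let $\mu$ satisfy (\ref{mu}), let $0<s'<s$, and let $M$ be large enough in terms of $\mu,s,\sigma,s',w$. Suppose that $u_1,u_2,\ldots\in\R^n$ satisfy
\begin{equation}\label{lac}
1\le\max_j M^{-rw_j}|u_{r,j}|\le2 .
\end{equation}
Then the set $\mathcal N=\{\eta\in\supp\mu:\ \|u_r\cdot\eta\|\ge1/4\ \text{ for all } r\}$ has Hausdorff dimension at least $s'$.}

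\medskip
Proof. We may assume that $\sigma\le1$. Fix a smooth $1$-periodic function $G\ge0$ with mean $1$ which vanishes for $\|t\|\le1/4$. Put
$$
A=\sum_{a\in\Z}(1+|a|)|\widehat G(a)|,\quad D=20A^2,\quad\omega=\min_jw_j,\quad\sigma'=\frac{\sigma}{n+1}.
$$
The function $G$ and its partial Fourier sums are bounded by $A$. The sum over $|a|\le N$ differs from $G$ by at most $A/N$. Fix $b\ge2$ with $b^{s-s'}\ge2A$.

Suppose that the conclusion fails. Then for any $\varepsilon>0$ we can cover $\mathcal N$ by sets $V_1,V_2,\dots$, where $V_r$ is a union of at most $\varepsilon b^{rs'}$ open balls of radius $b^{-r}$. Put $h_r(\eta)=\min(1,b^r\dist(\eta,V_r))$, with $h_r=1$ if $V_r$ is empty. By (\ref{mu}), for small $\varepsilon$ we have
\begin{equation}\label{hr}
\mu\{h_r\ne1\}\le\tfrac14(2A)^{-r}\qquad(r\ge1).
\end{equation}
The function $H_R=h_1\cdots h_R$ (with $H_0=1$) has Lipschitz constant at most $2b^R$. We claim that
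\begin{equation}\label{dec}
\Bigl|\int e(\xi\cdot\eta)H_R\,d\mu\Bigr|\le C_1b^R|\xi|^{-\sigma'}\qquad(|\xi|\ge1),
\end{equation}
where $C_1\ge1$ depends only on $\mu$ and $\sigma$. To see this, multiply $H_R$ by a fixed compactly supported Lipschitz function equal to $1$ on $\supp\mu$. Convolve the product with $T^n\Phi(T\,\cdot)$, where $T=|\xi|^{\sigma'}$ and $\Phi$ is a fixed Schwartz function with integral $1$ and $\supp\widehat\Phi\subset B(0,1/2)$. This changes the product uniformly by $O(b^R/T)$. The Fourier transform of the convolution is $O(1)$ and is supported in the ball of radius $T/2\le|\xi|/2$. So by (\ref{mu}) the convolution contributes $O(T^n|\xi|^{-\sigma})$ to the integral. This proves (\ref{dec}).

Now let $M$ be so large that $M^\omega\ge5D$ and $M^{\omega\sigma'}\ge36C_1Ab$. Put
$$
G_r(\eta)=G(u_r\cdot\eta),\qquad P_R=G_1\cdots G_R,\qquad Z_R=\int P_RH_R\,d\mu ,
$$
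so that $Z_0=1$. We prove by induction that $Z_R\ge Z_{R-1}/2$. Assume this for smaller indices. Then $Z_{R-1}\ge2^{1-R}$ and $Z_{l-1}\le2^{R-l}Z_{R-1}$ for $1\le l\le R$. Removing $h_R$ by means of (\ref{hr}) and expanding $G_R$, we get
\begin{equation}\label{step}
Z_R\ge\tfrac78Z_{R-1}-A\sup_{a\in\Z\setminus\{0\}}|I_a|,\qquad
I_a=\int e(au_r\cdot\eta)\big|_{r=R}\,P_{R-1}H_{R-1}\,d\mu .
\end{equation}
For $r<R$ let $\widetilde G_r(\eta)=\sum_{|h|\le D^{R-r}}\widehat G(h)e(hu_r\cdot\eta)$. Then
\begin{equation}\label{tel}
P_{R-1}=\prod_{r<R}\widetilde G_r+\sum_{l<R}P_{l-1}(G_l-\widetilde G_l)\prod_{l<r<R}\widetilde G_r .
\end{equation}
We have $P_{l-1}\ge0$ and $0\le H_{R-1}\le H_{l-1}$. So the $l$-th term of the sum contributes to $|I_a|$ at most
$$
(A/D)^{R-l}Z_{l-1}\le(10A)^{-(R-l)}Z_{R-1}.
$$
Together these terms contribute at most $Z_{R-1}/(9A)$.

The first product in (\ref{tel}), multiplied by $e(au_R\cdot\eta)$, is a combination of exponentials with frequencies
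$$
\xi=au_R+\sum_{r<R}a_ru_r,\qquad|a_r|\le D^{R-r}.
$$
The moduli of its coefficients sum to at most $A^{R-1}$. Take $j$ with $|u_{R,j}|\ge M^{Rw_j}$. By (\ref{lac})
$$
|\xi_j|\ge M^{Rw_j}\Bigl(1-2\sum_{l\ge1}(DM^{-w_j})^l\Bigr)\ge\tfrac12M^{R\omega}.
$$
By (\ref{dec}) this product contributes to $|I_a|$ at most
$$
2C_1A^{R-1}b^RM^{-R\omega\sigma'}\le2^{-R}/(9A)\le Z_{R-1}/(9A).
$$
Now (\ref{step}) gives $Z_R\ge(\frac78-\frac29)Z_{R-1}\ge Z_{R-1}/2$.

Thus $Z_R>0$ for all $R$. Hence the decreasing compact sets
$$
\{\eta\in\supp\mu:\ \|u_r\cdot\eta\|\ge1/4\ \text{ and }\ \eta\notin V_r\ \text{ for all } r\le R\}
$$
are non-empty. A common point of these sets lies in $\mathcal N$ but in no $V_r$, a contradiction. \qed

\medskip
We deduce Theorem 2. Fix $s'<s$ and take $M$ as in Lemma 4. Every $r\ge1$ is an odd multiple of $2^{i-1}$ for exactly one $i$; we say that $r$ belongs to $i$. Put
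$$
Y_r=\{y\in\Z^n:\ M^{r-2^i}<|y|_w\le M^r\}.
$$
This finite set contains $(\lfloor M^{rw_1}\rfloor,0,\dots,0)$. As $r$ runs over the indices belonging to a fixed $i$, the sets $Y_r$ cover $\Z^n\setminus\{0\}$. Let $y_r$ minimize $\|\Theta_i^\top y\|$ on $Y_r$. Put $u_r=N_ry_r$, where $N_r$ is the least positive integer with $|N_ry_r|_w\ge M^r$. Then (\ref{lac}) holds, and $N_r\le M^{2^in}+1$.

Let $\eta\in\mathcal N$. Fix $i$ and write $\Theta=\Theta_i$; the constants below may depend on $i$. For $Q>d$ take $y$ from Lemma 3. It lies in $Y_r$ for some $r$ belonging to $i$. Then $M^r\ll|y|_w\ll1/\Delta_w(Q)$, and so, with a constant $C_2>d$,
$$
|u_{r,j}|\le C_2\Delta_w(Q)^{-w_j}\quad(1\le j\le n),\qquad\|\Theta^\top u_r\|\le C_2/Q .
$$
Take $Q=8C_2Q'$ with $Q'\ge1$, and let $z\in X_{Q'}$. Then $\|u_r\cdot z\|\le1/8$, whence $|u_r\cdot(\eta-z)|\ge1/8$. So $|\eta_j-z_j|\gg\Delta_w(Q)^{w_j}$ for some $j$. This means that
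$$
d_w(\eta,Q')\gg\Delta_w(8C_2Q').
$$
By (\ref{nec}) we get $\eta\in\B_w(\Theta_i,\varphi_i)$. Thus $\mathcal N\subset S$, and letting $s'\to s$ we obtain $\dim_H(S\cap\supp\mu)\ge s$.

Finally, let $\mu$ be given by a smooth density on $\mathcal M$ supported near a point of nondegeneracy. There $\mathcal M$ is of finite type, so $|\widehat\mu(\xi)|\ll|\xi|^{-\sigma}$ for some $\sigma>0$ (\cite{St}, Chapter VIII, \S3.2). Hence (\ref{mu}) holds with $s=\dim\mathcal M$. Theorem 2 is proved.

\sect{5. Lemmas on lattices.}
From now on $n\ge2$. Let $\Omega$ be the space of unimodular lattices in $\R^d$, and let $e_1,\dots,e_d$ be the standard basis. We identify $\R^n$ with the span of $e_1,\dots,e_n$, and denote by $E$ the span of $e_1,\dots,e_{n-1}$. Put
$$
g_t={\rm diag}(e^{w_1t},\dots,e^{w_nt},e^{-nt/m},\dots,e^{-nt/m}).
$$
Call $u\in\R^d$ {\it $\varepsilon$-bad for $\Lambda\in\Omega$} if $\dist(g_tu,g_t\Lambda)\ge\varepsilon$ for all $t\ge0$. Our aim is to find an open set of lattices which have very few $\varepsilon$-bad points near any translate of the unit ball of $E$.

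\st{Lemma 5.}{\it For $0<\varepsilon<1$ there is $\tau\in(0,1/10)$ with the following property. For $\xi\in E$ let $U(\xi)$ be the set of $\Lambda\in\Omega$ for which there exist $t\ge0$ and $y\in\R^d$ with
\begin{equation}\label{U}
|y_E-\xi|<\tau,\qquad\sup_{u:\ \|y\cdot u\|\le3\tau}\dist(g_tu,g_t\Lambda)<\varepsilon ,
\end{equation}
where $y_E$ is the orthogonal projection of $y$ to $E$. Then $U(\xi)$ is open and dense. Moreover, each of its points has a neighbourhood on which $y$ can be chosen bounded.}

\medskip
Proof. If $(t,y)$ satisfies (\ref{U}) for $\Lambda$, then $(t,(h^\top)^{-1}y)$ satisfies it for $h\Lambda$ whenever $h\in{\rm SL}_d(\R)$ is close to the identity. So only density needs proof.

Let $W=e_n^\perp\subset\R^d$. Let $\Gamma\subset W$ be the unimodular lattice obtained by rescaling the ring of integers of a totally real field of degree $d-1$. The product of the coordinates of a non-zero point of $\Gamma$ is bounded away from zero. By Mahler's criterion there is $C_3$ such that, for every positive diagonal map $a$ of $W$, the covering radius of $a\Gamma$ is at most $C_3(\det a)^{1/(d-1)}$. Choose $D\ge1$ with $C_3D^{-1/(d-1)}\le\varepsilon/4$ and put $\tau=\varepsilon/(20D)$. For $N>1$ and $b\in W$ put
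$$
\Lambda(N,b)=N^{1/(d-1)}\Gamma+\Z(b+e_n/N)\in\Omega .
$$

First, every non-empty open subset of $\Omega$ contains such a lattice for every large $N$. This follows by Margulis's standard argument from the fact that unbounded diagonal one-parameter groups are mixing on $\Omega$ \cite{Moo}. Namely, let $a_N$ multiply $W$ by $N^{1/(d-1)}$ and $e_n$ by $1/N$. Let $v_b$ fix $W$ and send $e_n$ to $e_n+b$. Put $\Lambda_0=\Gamma+\Z e_n$. Let $P$ be a small neighbourhood of the identity in the stabilizer of the line $\R e_n$. The lattices $pv_b\Lambda_0$, $p\in P$, $b\in W$, contain a neighbourhood of $\Lambda_0$. By mixing, for every large $N$ some $a_Npv_b\Lambda_0$ is close to any prescribed lattice. Conjugation by $a_N$ does not increase the entries of $p-I$. So $a_Nv_b\Lambda_0=\Lambda(N,N^{1/(d-1)}b)$ is close to the prescribed lattice too.

Next, define $t$ by $e^{w_nt}=ND$. The determinant of $g_t$ on $W$ is $1/(ND)$, so $g_tN^{1/(d-1)}\Gamma$ has covering radius at most $\varepsilon/4$. Each hyperplane $Nu_n=a$, $a\in\Z$, meets $\Lambda(N,b)$ in a translate of $N^{1/(d-1)}\Gamma$. Hence
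\begin{equation}\label{lay}
\|Nu_n\|\le3\tau\quad\Longrightarrow\quad\dist(g_tu,g_t\Lambda(N,b))\le3\tau D+\varepsilon/4<\varepsilon/2 .
\end{equation}
Put $y=\xi+Ne_n$ and $S_Nu=u-N^{-1}(\xi\cdot u)e_n$. Then $\det S_N=1$ and
$$
y\cdot S_Nu=Nu_n,\qquad g_tS_Ng_{-t}u=u-D\,(g_{-t}\xi\cdot u)\,e_n .
$$
As $N\to\infty$ we have $g_{-t}\xi\to0$, so both $S_N$ and $g_tS_Ng_{-t}$ tend to the identity. By (\ref{lay}), for large $N$ all the lattices $S_N\Lambda(N,b)$ belong to $U(\xi)$. So $U(\xi)$ is dense. \qed

\medskip
The next lemma is a simple variant of a theorem of Glasner \cite{Gl}. For the second moment method in this context see \cite{AP}.

\st{Lemma 6.}{\it Let $0<\tau<1/2$ and $K>\tau^{-2}$. For any distinct points $s_1,\dots,s_K\in E$ there is $\xi\in E$ such that
\begin{equation}\label{gl}
\max_{\gamma\in\R}\ \min_i\|\xi\cdot s_i+\gamma\|<\tau .
\end{equation}}

Proof. The function $F(t)=\tau^{-1}\max(0,1-\|t\|/\tau)$ has mean $1$. Its Fourier coefficients are non-negative and sum to $1/\tau$. Put $T(\xi)=K^{-1}\sum_ie(\xi\cdot s_i)$. For each integer $h\ne0$ the mean of $|T(h\xi)|^2$ over a growing cube in $E$ tends to $1/K$. So the upper limit of the means of $\sum_{h\ne0}\widehat F(h)|T(h\xi)|$ is at most $\tau^{-1}K^{-1/2}<1$. Choose $\xi$ for which this sum is less than $1$. Then $\sum_iF(\xi\cdot s_i+\gamma)>0$ for every $\gamma$. \qed

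\st{Lemma 7.}{\it For $0<\varepsilon<1$ there is an integer $K=K(\varepsilon)$ such that for every $\delta>0$ there are $\kappa>0$ and a non-empty open set $U\subset\Omega$ with the following property. Let $\Lambda\in U$, $u\in\R^d$, and
$$
s_i\in E,\quad|s_i|\le1,\quad|s_i-s_j|\ge\delta\ \ (i\ne j),\quad s_i'\in\R^d,\quad|s_i'|\le\kappa
$$
for $1\le i,j\le K$. Then at least one of the points $u+s_i+s_i'$ is not $\varepsilon$-bad for $\Lambda$.}

\medskip
Proof. Take $\tau$ from Lemma 5 and $K>\tau^{-2}$. The admissible tuples $(s_1,\dots,s_K)$ form a compact set, and (\ref{gl}) is an open condition on the tuple. So there is a finite set $\Xi\subset E$ such that each admissible tuple satisfies (\ref{gl}) with some $\xi\in\Xi$. By Lemma 5 there is a non-empty open set $U\subset\bigcap_{\xi\in\Xi}U(\xi)$ on which all the vectors $y$ can be taken of length at most some $Y>0$. Put $\kappa=\tau/Y$.

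Given the data, choose $\xi\in\Xi$ satisfying (\ref{gl}), then $y$ satisfying (\ref{U}) with $|y|\le Y$, and then $i$ with $\|\xi\cdot s_i+y\cdot u\|<\tau$. We get $\|y\cdot(u+s_i+s_i')\|\le3\tau$. By (\ref{U}) this point is not $\varepsilon$-bad. \qed

\sect{6. Proof of Theorem 3.}
Put $\Lambda_\Theta=\{(\Theta x-p,x):x\in\Z^m,\ p\in\Z^n\}$. If $t\ge0$ and $\dist(g_t\eta,g_t\Lambda_\Theta)<\varepsilon<1$, then $d_w(\eta,Q)\le\varepsilon^{1/n}Q^{-m/n}$ for $Q=e^{nt/m}$. So each point of $\B_w(\Theta)$ is $\varepsilon$-bad for $\Lambda_\Theta$ for some $\varepsilon>0$.

Kleinbock and Weiss \cite{KW} proved that, for a bounded set of matrices of positive measure and $F\in C_c(\Omega)$, the mean of $F(g_t\Lambda_\Theta)$ over this set tends to the Haar integral of $F$ as $t\to\infty$. Applying this to a countable base of $\Omega$, we see that for almost every $\Theta$ the orbit $g_t\Lambda_\Theta$ enters every non-empty open set at arbitrarily large times. Fix such a $\Theta$, and fix $\beta$.

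White plays in stages, one for each $\varepsilon=\frac12,\frac13,\dots$. In finitely many moves of the stage she removes all points which are $\varepsilon$-bad for $\Lambda_\Theta$ (in case (b), all their preimages). This is enough to win. We describe one stage. Put $K=K(\varepsilon)$; it is essential that $K$ does not depend on $\delta$.

\medskip
(a) We may assume that $w_1$ is the largest weight and $w_n$ the smallest, so that $w_1>w_n$. Take $\kappa$ and $U$ from Lemma 7 with $\delta=\beta^K$. White chooses $t>0$ such that $g_t\Lambda_\Theta\in U$, $e^{(w_n-w_1)t}\le\kappa$, and $\rho=e^{-w_1t}$ is less than the current radius. She moves arbitrarily until Black plays a ball $B$ of radius between $\beta\rho$ and $\rho$. Let $\eta_0$ be its center. For $\eta\in B$ we have
$$
g_t\eta=g_t\eta_0+s+s',\qquad s\in E,\quad|s|\le1,\quad s'\in\R e_n,\quad|s'|\le\kappa .
$$
If $\eta$ is $\varepsilon$-bad for $\Lambda_\Theta$, then $g_t\eta$ is $\varepsilon$-bad for $g_t\Lambda_\Theta$. By Lemma 7 the ball $B$ does not contain $K$ such points whose first coordinates are pairwise at least $\beta^K\rho$ apart. So all $\varepsilon$-bad points of $B$ lie within $\beta^K\rho$ of at most $K-1$ hyperplanes. In her next $K-1$ moves White faces balls of radius at least $\beta^{K-1}\rho$, and she removes these neighbourhoods one at a time.

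\medskip
(b) Now $w=(1,\dots,1)$. Choose $\lambda\in(0,1)$ such that on Black's first ball the singular values of the differential $df$ lie in $[\lambda,1/\lambda]$. Take $\kappa$ and $U$ from Lemma 7 with $\delta=\lambda^2\beta^K$. White waits for a ball on which $df$ differs from its value $J$ at the center by at most $\kappa$ in operator norm. As $l<n$, there is a rotation $O$ of $\R^n$ with $OJ\R^l\subset E$. We extend $O$ to $\R^d$ by the identity; then it commutes with the flow.

White chooses $t>0$ such that $Og_t\Lambda_\Theta\in U$ and $\rho=\lambda e^{-t}$ is less than the current radius. She waits for a ball $B$ of radius between $\beta\rho$ and $\rho$. Let $a_0$ be its center. For $a\in B$ we have
$$
Og_tf(a)=Og_tf(a_0)+s+s',\qquad s=e^tOJ(a-a_0)\in E,
$$
where $|s|\le1$ and $|s'|\le\kappa$. Points $a$ at mutual distance at least $\beta^K\rho$ give points $s$ at mutual distance at least $\delta$. By Lemma 7, applied to $Og_t\Lambda_\Theta$, the points $a\in B$ for which $f(a)$ is $\varepsilon$-bad for $\Lambda_\Theta$ lie in at most $K-1$ balls of radius $\beta^K\rho$. White removes them one at a time. Theorem 3 is proved.

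\medskip
{\it Proof of Corollary 2.} An $\alpha$-winning set is $\alpha'$-winning for $\alpha'<\alpha$, and two $\alpha'$-winning sets intersect \cite{Sch}. So a set with HAW complement is not $\alpha$-winning for any $\alpha$. This gives the first two assertions.

Suppose that $\B(\Theta)$ is $(n-2)$-dimensionally absolute winning. Then $\B(\Theta)\cap E$ is HAW in $E$. Indeed, White applies her strategy to the balls of $\R^n$ with the same centers and radii as Black's balls in $E$, and plays a hyperplane of $E$ containing the orthogonal projection of the resulting subspace. Projection does not increase distances, so Black's replies are legal in $\R^n$ as well. This contradicts (b) for the inclusion $E\subset\R^n$. \qed

\end{document}
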